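\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\keywords{Trace estimates, extremisers, Riesz potentials, symmetry breaking}

\title{Extremisers for the $L^p$ trace theorem on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal constant and all extremisers for the trace embedding of $\dot{H}^s_p(\R^d)$ into $L^q(\Sph)$ when $\frac{2d}{d+s} \leq p \leq 2$, for every $q$ up to and including the critical exponent. This range of $p$ is optimal. For all other $p$ the critical estimate has no extremiser, and its optimal constant is that of a hyperplane.
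\end{abstract}

\maketitle

\section{Introduction}

Throughout, let $d \geq 2$, $p \in (1,\infty)$ and $s \in (\frac{1}{p},\frac{d}{p})$. Write $D = \sqrt{-\Delta}$, let $\dot{H}^s_p(\R^d) = D^{-s}L^p(\R^d)$ be the homogeneous Sobolev space, and let $\mathcal{R}$ be restriction to the unit sphere $\Sph$, which carries its surface measure $\dd\sigma$. The trace theorem for complex-valued $f \in \dot{H}^s_p(\R^d)$ is the estimate
\begin{equation} \label{e:trace}
\| \mathcal{R} f \|_{L^q(\Sph)} \leq \mathbf{C}_q \| D^s f \|_{L^p(\R^d)}\,, \qquad 1 < q \leq q_* = \frac{p(d-1)}{d-sp}\,.
\end{equation}
We take $\mathbf{C}_q$ to be the optimal constant, and call a nonzero $f$ an extremiser if it gives equality.

The case $p=2$ is well understood. Ruzhansky and Sugimoto \cite{RS} computed $\mathbf{C}_2$, and Bez, Machihara and Sugimoto \cite{BMS} showed that the corresponding extremisers are the nonzero multiples of $|\cdot|^{2s-d} * \dd\sigma$. The critical exponent $q = q_*$ was treated in \cite{BMS}, and independently by Beckner \cite{Beckner}, using Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb}. Later work gave versions for other $L^2$-based norms \cite{BSS} and stability estimates \cite{BJOS}. One further value of $p$ is accessible through the literature on extension operators. When $p = \frac{2d}{d+s}$ and $q = q_*$, the dual of \eqref{e:trace} is equivalent to the conformally invariant inequality on a half-space whose extremisers were found, for $s>1$, by Dou and Zhu \cite{DZ}; see also Dou, Guo and Zhu \cite{DGZ} and Gluck \cite{Gluck}.

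At both of these values of $p$, the dual of the critical estimate is invariant under the conformal group of the sphere. As far as we know, the critical estimate has not been put in sharp form for any other $p$. Our main result does this on the whole interval between the two values, where the invariance is lost. To state it, let $p'$ denote the exponent conjugate to $p$, and for $G \geq 0$ on $\Sph$ set
\[
\mathbf{R}_q = |\Sph|^{-1/q'} \, \| D^{-s} \dd\sigma \|_{L^{p'}(\R^d)}\,, \qquad f_G = D^{-s} \Big[ \big( D^{-s}(G \,\dd\sigma) \big)^{p'-1} \Big]\,.
\]
The constant function $G = \mathbf{1}$ gives a radial function $f_{\mathbf{1}}$.

\begin{theorem} \label{t:main}
Suppose $\frac{2d}{d+s} \leq p \leq 2$ and $q \in (1,q_*]$. Then $\mathbf{C}_q = \mathbf{R}_q$, and the extremisers for \eqref{e:trace} are as follows.
\begin{enumerate}
\item If $q < q_*$, or if $\frac{2d}{d+s} < p < 2$, they are the nonzero multiples of $f_{\mathbf{1}}$.
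\item If $q = q_*$ and $p \in \{\frac{2d}{d+s},2\}$, they are the nonzero multiples of the functions $f_G$ with $G(\omega) = (1 - z \cdot \omega)^{-(d-1)/q_*'}$, where $z \in \R^d$ and $|z| < 1$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{BMS} is the case $p=q=2$. Part (2) consists of the conformally invariant cases recalled above, which our argument recovers along the way.

For an explicit example, take $d=3$, $s=2$ and $p = \frac43$, so that $q_* = 8$ and $D^{-2}\dd\sigma(x) = \min(1,|x|^{-1})$. We obtain the sharp estimate
\[
\| \mathcal{R} f \|_{L^8(\mathbb{S}^2)} \leq (\tfrac43)^{1/4} (4\pi)^{-5/8} \, \| \Delta f \|_{L^{4/3}(\R^3)}\,,
\]
with equality exactly for the multiples of
\[
f(x) = \begin{cases} 9 - |x|^2 & \text{if $|x| \leq 1$,} \\ (8 + 6\log|x|)/|x| & \text{if $|x| > 1$.} \end{cases}
\]

Our second result shows that the range of $p$ in Theorem \ref{t:main} is best possible, and it completes the description of the extremisers for the critical estimate. Let $\mathbf{H}$ be the optimal constant in the trace estimate for a hyperplane,
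\[
\| f(\cdot,0) \|_{L^{q_*}(\R^{d-1})} \leq \mathbf{H} \, \| D^s f \|_{L^p(\R^d)}\,.
\]

\begin{theorem} \label{t:none}
Suppose $p < \frac{2d}{d+s}$ or $p > 2$. Then $\mathbf{C}_{q_*} = \mathbf{H} > \mathbf{R}_{q_*}$, and \eqref{e:trace} has no extremiser when $q = q_*$.
\end{theorem}

For these $p$ we also show, in Theorem \ref{t:threshold}, that there is a threshold $q_0 \in [p,q_*)$ such that $f_{\mathbf{1}}$ is an extremiser if and only if $q \leq q_0$. We give explicit bounds for $q_0$ but do not determine it.

We fix our normalisation by recording that $D^{-s}$ is convolution with
\[
\frac{\gamma}{|\cdot|^{d-s}}\,, \qquad \gamma = \frac{\Gamma(\frac{d-s}{2})}{2^s \pi^{d/2} \Gamma(\frac{s}{2})}\,.
\]
The only substantial result we quote is a theorem of Adams \cite[Theorem 7.2.2]{AH}: if $p < q < \infty$ and $\mu$ is a positive measure with $\mu(B(x,\rho)) \leq C\rho^{q(d/p - s)}$ for all balls, then $D^{-s}$ is bounded from $L^p(\R^d)$ to $L^q(\mu)$. Since $q_* > p$, this shows that $\mathbf{C}_q$ and $\mathbf{H}$ are finite.

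The proofs begin with duality, as in \cite{BMS}. Two-point rearrangement \cite{BT} shows that an extremiser for the dual estimate is a monotone function of latitude. We then differentiate along the conformal dilations towards its pole, in the manner of Kazdan and Warner \cite{KW}. Subcritical approximation is used in \cite{DGZ, Gluck}, and Hang and Wang \cite{HW} combine it with such a differentiation to prove conformally invariant inequalities. Without conformal invariance the derivative contains an additional nonlocal term. The new ingredient, Theorem \ref{t:sign}, determines the sign of this term for every monotone function, and both theorems above follow from it.

\section{Proof of Theorem \ref{t:main}} \label{section:main}

We use the notation
\[
n = d-1\,, \quad \lambda = d-s\,, \quad r = p'\,, \quad t = q'\,, \quad t_* = q_*'\,, \quad \beta = \lambda - \frac{2d}{r}\,.
\]
The assumption $s < \frac{d}{p}$ and the definition of $q_*$ give
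\begin{equation} \label{e:exponents}
\lambda r > d\,, \qquad r\beta > -d\,, \qquad \frac{2n}{q_*} = \lambda + \beta\,.
\end{equation}
The two distinguished values of $p$ enter through the product $(r-2)\beta$. It is negative for $\frac{2d}{d+s} < p < 2$, zero at the two endpoints, and positive otherwise.

Let $\mathcal{S} = \mathcal{R}D^{-s}$. Its adjoint is $\mathcal{S}^* = \gamma \T$, where
\[
\T G(x) = \int_{\Sph} \frac{G(\omega)}{|x-\omega|^{\lambda}} \, \dd\sigma(\omega)\,,
\]
and $\mathbf{C}_q$ is also the optimal constant in
\begin{equation} \label{e:dual}
\| \mathcal{S}^* G \|_{L^r(\R^d)} \leq \mathbf{C}_q \| G \|_{L^t(\Sph)}\,.
\end{equation}
Taking $G = \mathbf{1}$ shows that $\mathbf{C}_q \geq \mathbf{R}_q$, with equality exactly when constants are extremisers for \eqref{e:dual}. We begin with some standard facts; for the first, compare \cite{BJOS, BMS}.

\begin{lemma} \label{l:standard}
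\leavevmode
\begin{enumerate}
\item The extremisers for \eqref{e:trace} are the functions $D^{-s}(|\mathcal{S}^*G|^{r-2}\mathcal{S}^*G)$ with $G$ an extremiser for \eqref{e:dual}.
\item If $q < q_*$, then \eqref{e:dual} has an extremiser.
\item The ratio $\mathbf{C}_q/\mathbf{R}_q$ is nondecreasing and left-continuous in $q \in (1,q_*]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $D^{-s}g$ is an extremiser and $G = |\mathcal{S}g|^{q-2}\mathcal{S}g$, then
\[
\mathbf{C}_q \|g\|_p \|G\|_t = \langle \mathcal{S}g, G \rangle = \langle g, \mathcal{S}^*G \rangle \leq \|g\|_p \|\mathcal{S}^*G\|_r \leq \mathbf{C}_q \|g\|_p \|G\|_t\,.
\]
So $G$ is an extremiser for \eqref{e:dual}, and equality in H\"older's inequality makes $g$ a positive multiple of $|\mathcal{S}^*G|^{r-2}\mathcal{S}^*G$. The converse follows on exchanging the roles of $\mathcal{S}$ and $\mathcal{S}^*$.

(2) Take a maximising sequence $(G_j)$ of unit vectors which converges weakly in $L^t$ to some $G$. Then $\T G_j \to \T G$ pointwise off the sphere. On $|x| \geq 2$ we have $|\T G_j(x)| \leq C|x|^{-\lambda}$, so the convergence holds in $L^r$ there. Applying \eqref{e:dual} with a slightly smaller $p$, which is possible since $q<q_*$, we see that $(\T G_j)$ is bounded in $L^{\tilde r}$ for some $\tilde r > r$. By Vitali's theorem it also converges in $L^r$ on $|x| \leq 2$. Hence $\|\mathcal{S}^*G\|_r = \mathbf{C}_q$, while $\|G\|_t \leq 1$.

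(3) Up to a factor independent of $q$, the ratio is the supremum over $\|g\|_p = 1$ of the $L^q$ norm of $\mathcal{S}g$ with respect to the probability measure $\dd\sigma/|\Sph|$. Each of these norms is continuous and nondecreasing in $q$.
\end{proof}

\subsection*{Monotone functions}
We say that $G$ is \emph{monotone about} $e \in \Sph$ if it agrees almost everywhere with a nonnegative nondecreasing function of $\omega \cdot e$. If such a $G \in L^a(\Sph)$ is nonconstant, where $a \geq 1$, then
\begin{equation} \label{e:moment}
\int_{\Sph} G(\omega)^a \, \omega \, \dd\sigma(\omega) \quad \text{is a positive multiple of $e$.}
\end{equation}

For a unit vector $\nu$, write $x^\nu = x - 2(x \cdot \nu)\nu$ for the reflection of $x$ in $\nu^\perp$. Let $k$ be a continuous, strictly decreasing radial function on $\R^d \setminus \{0\}$. For any integrable $G$ and $x \notin \Sph$, the potential $u = k * G\,\dd\sigma$ satisfies
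\begin{equation} \label{e:reflect}
u(x) - u(x^\nu) = \int_{\omega \cdot \nu > 0} \big( k(x-\omega) - k(x - \omega^\nu) \big) \big( G(\omega) - G(\omega^\nu) \big) \, \dd\sigma(\omega)\,,
\end{equation}
and the first factor of the integrand is positive when $x \cdot \nu > 0$. We also have
\begin{equation} \label{e:reflectmoment}
\nu \cdot \int_{\Sph} G(\omega) \, \omega \, \dd\sigma(\omega) = \int_{\omega \cdot \nu > 0} (\omega \cdot \nu) \big( G(\omega) - G(\omega^\nu) \big) \, \dd\sigma(\omega)\,.
\end{equation}
Suppose $G$ is nonconstant and monotone about $e$, and $e \cdot \nu > 0$. Then $G(\omega) - G(\omega^\nu)$ is nonnegative for $\omega \cdot \nu > 0$, and by \eqref{e:moment} and \eqref{e:reflectmoment} it does not vanish almost everywhere. So $u(x) > u(x^\nu)$ for $x \cdot \nu > 0$. Considering $-\nu$ as well, we conclude that for such $G$
\begin{equation} \label{e:order}
(e \cdot \nu)\big( u(x) - u(x^\nu) \big) > 0 \qquad \text{whenever $x \cdot \nu > 0$ and $e \cdot \nu \neq 0$.}
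\end{equation}

\begin{lemma} \label{l:monotone}
For any $q \in (1,q_*]$, every extremiser for \eqref{e:dual} is a constant multiple of a function which is monotone about some $e \in \Sph$.
\end{lemma}

\begin{proof}
If $G$ is an extremiser, then $|\T G| = \T|G|$ almost everywhere. So $G$ has constant phase, and we may assume $G \geq 0$. Fix $\nu$ and, for $\omega \cdot \nu > 0$, define
\[
\widetilde{G}(\omega) = \max(G(\omega),G(\omega^\nu))\,, \qquad \widetilde{G}(\omega^\nu) = \min(G(\omega),G(\omega^\nu))\,.
\]
Then $\|\widetilde{G}\|_t = \|G\|_t$. Let $u = \T G$ and $\widetilde{u} = \T\widetilde{G}$. For $x \cdot \nu > 0$ we have
\[
\widetilde{u}(x) + \widetilde{u}(x^\nu) = u(x) + u(x^\nu)\,, \qquad \widetilde{u}(x) - \widetilde{u}(x^\nu) \geq |u(x) - u(x^\nu)|\,.
\]
The inequality comes from \eqref{e:reflect}, and it is strict if $G(\omega) - G(\omega^\nu)$ takes both signs on sets of positive measure in the hemisphere $\omega \cdot \nu > 0$. In that case the strict convexity of the $r$th power would give $\|\widetilde{u}\|_r > \|u\|_r$, which is impossible. So for every $\nu$ this difference has one sign on the hemisphere.

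Write $\int G(\omega)\,\omega \,\dd\sigma(\omega) = ce$ with $c \geq 0$ and $|e|=1$. By \eqref{e:reflectmoment}, the difference is nonnegative whenever $e \cdot \nu \geq 0$. Given distinct $\omega, \varphi \in \Sph$ with $\omega \cdot e \geq \varphi \cdot e$, take $\nu = \frac{\omega - \varphi}{|\omega - \varphi|}$, so that $\omega^\nu = \varphi$. Then \eqref{e:reflect} with $k = |\cdot|^{-d}$ shows that the Poisson integral $PG$ satisfies $PG(\rho\omega) \geq PG(\rho\varphi)$ for $\rho \in (0,1)$. Thus $PG(\rho\,\cdot)$ is monotone about $e$, and so is its almost everywhere limit $G$ as $\rho \to 1$.
\end{proof}

\subsection*{Conformal dilations}
Fix $e \in \Sph$. For $\eps \in (-1,1)$ let
\[
\phi_\eps(x) = \eps e + (1-\eps^2) \frac{x + \eps e}{|x + \eps e|^2}\,, \qquad m_\eps(x) = \frac{1-\eps^2}{|x + \eps e|^2}\,.
\]
The M\"obius map $\phi_\eps$ preserves $\Sph$, has inverse $\phi_{-\eps}$, and satisfies
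\[
|\phi_\eps(x) - \phi_\eps(y)|^2 = m_\eps(x) m_\eps(y) |x-y|^2\,.
\]
Its Jacobian is $m_\eps^d$ on $\R^d$ and $m_\eps^n$ on $\Sph$. In stereographic coordinates centred at $e$, its restriction to $\Sph$ is dilation by $\frac{1-\eps}{1+\eps}$. We define
\[
G_\eps = m_{-\eps}^{n/t_*} \, G \circ \phi_{-\eps}\,, \qquad \text{or equivalently} \qquad G_\eps \circ \phi_\eps = m_\eps^{-n/t_*} G\,.
\]
Then $G_0 = G$, the map $G \mapsto G_\eps$ is an isometry of $L^{t_*}(\Sph)$, and
\begin{equation} \label{e:group}
(G_\eps)_\eta = G_{(\eps + \eta)/(1 + \eps\eta)}\,.
\end{equation}
Changing variables and using \eqref{e:exponents}, we find
\begin{equation} \label{e:intertwine}
\T G_\eps(\phi_\eps(x)) = m_\eps(x)^{-\lambda/2} \, \T(m_\eps^{\beta/2} G)(x)\,.
\end{equation}
Define $F_G(\eps) = \|\T G_\eps\|_r^r$. Since $d - \frac{\lambda r}{2} = -\frac{r\beta}{2}$, the powers of $1-\eps^2$ cancel when we integrate, and
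\begin{equation} \label{e:F}
F_G(\eps) = \int_{\R^d} |x + \eps e|^{r\beta} \, \big| \T( |\cdot + \,\eps e|^{-\beta} G )(x) \big|^r \, \dd x\,.
\end{equation}
The next result is valid for all $p$.

\begin{theorem} \label{t:sign}
Let $G \in L^{t_*}(\Sph)$ be nonnegative and nonzero. Then $F_G$ is differentiable on $(-1,1)$, and it is constant if $(r-2)\beta = 0$. If $(r-2)\beta \neq 0$ and $G$ is nonconstant and monotone about $e$, then
\[
(r-2)\beta \, F_G'(0) > 0\,.
\]
\end{theorem}

\begin{proof}
By \eqref{e:group} it suffices to work at $\eps = 0$, since then
\begin{equation} \label{e:groupderivative}
F_G'(\eps) = (1-\eps^2)^{-1} F_{G_\eps}'(0)\,.
\end{equation}
For $\tau \geq 0$ let $k_\tau(x) = (|x|^2 + \tau)^{-\lambda/2}$ and
\begin{align*}
u_\tau(x) & = \int_{\Sph} k_\tau(x-\omega) \, G(\omega) \, \dd\sigma(\omega)\,, \\
v_\tau(x) & = \int_{\Sph} k_\tau(x-\omega) \, (\omega \cdot e) \, G(\omega) \, \dd\sigma(\omega)\,, \\
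w_\tau(x) & = (x \cdot e) \, u_\tau(x) - v_\tau(x)\,.
\end{align*}
We omit the subscript when $\tau = 0$. Thus $u = \T G$ and $|v_\tau| \leq u_\tau \leq u$. We write $\partial_e = e \cdot \nabla_x$.

\emph{Step 1: a formula for the derivative.} We claim that
\begin{equation} \label{e:derivative}
F_G'(0) = r\beta \, \mathcal{J}\,, \qquad \text{where} \quad \mathcal{J} = \lim_{R \to \infty} \int_{|x| < R} u^{r-1} w \, \dd x\,.
\end{equation}
Let $U_\eps = \T(|\cdot + \,\eps e|^{-\beta}G)$. For $|\eps| \leq \frac18$ both $U_\eps$ and $|\partial_\eps U_\eps|$ are at most $Cu$, and $\partial_\eps U_\eps = -\beta v$ at $\eps = 0$. Split the integral in \eqref{e:F} using a smooth cutoff $\chi$ which equals $1$ on $|x| \leq \frac14$ and vanishes on $|x| \geq \frac12$.

The part containing $1 - \chi$ may be differentiated under the integral sign. Indeed, the derivative of its integrand is at most $C|x|^{r\beta}u^r$ in modulus, and this has integral $CF_G(0)$.

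In the other part, $\chi U_\eps^r$ is smooth in $(x,\eps)$ and $|x|^{r\beta}$ is locally integrable. After a translation we see that its derivative at $\eps = 0$ is
\[
\int_{\R^d} |x|^{r\beta} \big( - r\beta \chi u^{r-1} v - \partial_e(\chi u^r) \big) \, \dd x\,.
\]
Integrate the last term by parts over $|x| > \rho$. The boundary term is $O(\rho^{r\beta + d})$, because the constant $u(0)^r$ contributes nothing to it, and so it tends to zero with $\rho$. Adding the two parts,
\[
F_G'(0) = r\beta \lim_{\rho \to 0} \int_{|x| > \rho} |x|^{r\beta} \, u^{r-1} \Big( \frac{x \cdot e}{|x|^2} \, u - v \Big) \, \dd x\,.
\]
The limit exists since $u$ and $v$ are smooth near the origin and $r\beta > -d$. By \eqref{e:intertwine} with $\eps = 0$ we have $u(x/|x|^2) = |x|^\lambda u(x)$, and likewise for $v$. The substitution $x \mapsto x/|x|^2$ now gives \eqref{e:derivative}.

\emph{Step 2: deforming the kernel.} For $\tau > 0$ we have $(x \cdot e)\,\partial_\tau k_\tau = \frac12 \partial_e k_\tau$, and therefore
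\begin{equation} \label{e:wtau}
\partial_\tau w_\tau = \tfrac12 \partial_e u_\tau\,.
\end{equation}
It follows that
\begin{equation} \label{e:tauderivative}
\partial_\tau (u_\tau^{r-1} w_\tau) = (r-1) u_\tau^{r-2} (w_\tau \partial_\tau u_\tau - u_\tau \partial_\tau w_\tau) + \tfrac12 \partial_e (u_\tau^r)\,.
\end{equation}
For $\omega,\varphi \in \Sph$ put $A = |x-\omega|^2 + \tau$ and $B = |x - \varphi|^2 + \tau$. From the definitions,
\[
w_\tau \partial_\tau u_\tau - u_\tau \partial_\tau w_\tau = -\frac{\lambda}{2} \iint \frac{B \; e \cdot (\omega - \varphi)}{(AB)^{1 + \lambda/2}} \, G(\omega) G(\varphi) \, \dd\sigma(\omega) \dd\sigma(\varphi)\,.
\]
Symmetrising in $\omega$ and $\varphi$ replaces $B$ in the numerator by $\frac12(B-A) = x \cdot (\omega - \varphi)$. So the right-hand side equals $-\frac{\lambda}{2} Q_\tau$, where
\[
Q_\tau(x) = \iint \frac{\big(x \cdot (\omega - \varphi)\big) \big(e \cdot (\omega - \varphi)\big)}{(AB)^{1 + \lambda/2}} \, G(\omega) G(\varphi) \, \dd\sigma(\omega) \dd\sigma(\varphi)\,.
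\]

Next we estimate the last term of \eqref{e:tauderivative}. On $|x| = R$ with $R$ large we have, uniformly in $\tau$,
\[
u_\tau(x)^r = \|G\|_1^r \, (R^2 + \tau)^{-\lambda r/2} \Big( 1 + O\Big( \frac{R}{R^2 + \tau} \Big) \Big)\,.
\]
The leading term is constant on this sphere, so the divergence theorem gives
\begin{equation} \label{e:boundary}
\int_0^\infty \bigg| \int_{|x| < R} \partial_e(u_\tau^r) \, \dd x \bigg| \, \dd\tau \leq C \int_0^\infty \frac{R^d \, \dd\tau}{(R^2 + \tau)^{1 + \lambda r/2}} = O(R^{d - \lambda r})\,.
\end{equation}
On $|x| < R$ the function $u_\tau^{r-1} w_\tau$ is dominated by $(R+1)u^r$. It tends almost everywhere to $u^{r-1}w$ as $\tau \to 0$, and to zero as $\tau \to \infty$. We integrate \eqref{e:tauderivative} over $|x| < R$ and then over $\tau \in (0,\infty)$. Since $\lambda r > d$, we obtain
\begin{equation} \label{e:J}
\mathcal{J} = \frac{\lambda(r-1)}{2} \lim_{R \to \infty} \int_0^\infty \int_{|x| < R} u_\tau^{r-2} Q_\tau \, \dd x \, \dd\tau\,.
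\end{equation}

\emph{Step 3: the sign.} For $\omega \neq \varphi$ let $\nu = \frac{\omega - \varphi}{|\omega - \varphi|}$. The reflection $x \mapsto x^\nu$ preserves the ball $|x| < R$ and exchanges $A$ and $B$. Hence, for $\tau > 0$, Fubini's theorem gives
\[
\int_{|x| < R} u_\tau^{r-2} Q_\tau \, \dd x = \iint |\omega - \varphi|^2 \, K_{\tau,R}(\omega,\varphi) \, G(\omega) G(\varphi) \, \dd\sigma(\omega) \dd\sigma(\varphi)\,,
\]
where
\[
K_{\tau,R}(\omega,\varphi) = \int_{|x| < R, \; x \cdot \nu > 0} \frac{(x \cdot \nu)(e \cdot \nu) \big( u_\tau(x)^{r-2} - u_\tau(x^\nu)^{r-2} \big)}{(AB)^{1 + \lambda/2}} \, \dd x\,.
\]
If $r = 2$ this vanishes for every $G$, so $\mathcal{J} = 0$. In view of \eqref{e:derivative} and \eqref{e:groupderivative}, $F_G$ is constant whenever $(r-2)\beta = 0$.

Now let $r \neq 2$, and let $G$ be nonconstant and monotone about $e$. For almost every $(\omega,\varphi)$ we have $e \cdot \nu \neq 0$. Then \eqref{e:order}, applied with $k = k_\tau$, shows that $(r-2)K_{\tau,R}(\omega,\varphi)$ is positive and increasing in $R$. By \eqref{e:J} we have $(r-2)\mathcal{J} > 0$, and \eqref{e:derivative} completes the proof.
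\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Here $(r-2)\beta \leq 0$. By Lemma \ref{l:standard}(1) it is enough to find the extremisers for \eqref{e:dual}, and by Lemma \ref{l:monotone} we need only consider monotone ones.

Suppose $G$ is a nonconstant extremiser, monotone about $e$. We have
\[
\|G_\eps\|_t^t = \int_{\Sph} m_\eps^{n(1 - t/t_*)} G^t \, \dd\sigma\,,
\]
and $\partial_\eps m_\eps(\omega) = -2\,\omega \cdot e$ at $\eps = 0$. The quotient $\|\T G_\eps\|_r/\|G_\eps\|_t$ is maximal at $\eps = 0$, so its logarithmic derivative vanishes there. That is,
\begin{equation} \label{e:KW}
\frac{F_G'(0)}{r F_G(0)} = 2n \Big( \frac1q - \frac{1}{q_*} \Big) \frac{1}{\|G\|_t^t} \int_{\Sph} G(\omega)^t \, \omega \cdot e \, \dd\sigma(\omega)\,.
\end{equation}

If $q < q_*$, the right-hand side is positive by \eqref{e:moment}, while the left-hand side is nonpositive by Theorem \ref{t:sign}. So every extremiser is constant. Extremisers exist by Lemma \ref{l:standard}(2), and hence $\mathbf{C}_q = \mathbf{R}_q$. By Lemma \ref{l:standard}(3) this equality persists at $q = q_*$, so constants are extremisers there too.

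If $q = q_*$ and $(r-2)\beta < 0$, the right-hand side of \eqref{e:KW} is zero and the left-hand side is negative. Again every extremiser is constant, and part (1) is proved.

Finally, let $q = q_*$ and $(r-2)\beta = 0$. By Theorem \ref{t:sign}, the map $G \mapsto G_\eps$ takes nonnegative extremisers to extremisers. In particular, all of the functions $\mathbf{1}_\eps$ are extremisers. Up to constant factors these are the functions $(1 - z \cdot \omega)^{-n/t_*}$, with $z = 2\eps e/(1+\eps^2)$. Conversely, let $G$ be an extremiser which is monotone about $e$. The vector
\[
\int_{\Sph} G_\eps(\omega)^{t_*} \, \omega \, \dd\sigma(\omega) = \int_{\Sph} G(\omega)^{t_*} \phi_\eps(\omega) \, \dd\sigma(\omega)
\]
is parallel to $e$, depends continuously on $\eps$, and tends to $\pm\|G\|_{t_*}^{t_*} \, e$ as $\eps \to \pm 1$. It therefore vanishes for some $\eps$. The corresponding $G_\eps$ is monotone about some point by Lemma \ref{l:monotone}, and so it is constant by \eqref{e:moment}. Thus $G$ is a multiple of $\mathbf{1}_{-\eps}$, which proves part (2).
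\end{proof}

\section{Non-existence of extremisers at the critical exponent} \label{section:none}

When $(r-2)\beta > 0$, Theorem \ref{t:sign} says that a monotone function is always improved by concentrating it at its pole. We first identify the limit of this process.

The inversion $\psi(x) = (x+e)/|x+e|^2$ maps $\Sph \setminus \{-e\}$ onto the hyperplane $\Pi = \{ y : y \cdot e = \frac12 \}$. The formula
\[
G^\flat(\psi(\omega)) = |\omega + e|^{2n/t_*} G(\omega)
\]
defines an isometry $G \mapsto G^\flat$ of $L^{t_*}(\Sph)$ onto $L^{t_*}(\Pi)$. Let $\T_\Pi$ be defined in the same way as $\T$, with $\Pi$ in place of $\Sph$. By duality, $\gamma\T_\Pi : L^{t_*}(\Pi) \to L^r(\R^d)$ has norm $\mathbf{H}$.

\begin{lemma} \label{l:limit}
For every $p$ and every $G \in L^{t_*}(\Sph)$ we have
\[
\lim_{\eps \to 1} \|\T G_\eps\|_r = \|\T_\Pi G^\flat\|_r\,.
\]
In particular, $\mathbf{H} \leq \mathbf{C}_{q_*}$.
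\end{lemma}

\begin{proof}
The linear maps $G \mapsto \T G_\eps$ and $G \mapsto \T_\Pi G^\flat$ are uniformly bounded. So we may assume that $G$ is bounded and vanishes on $|\omega + e| < 3\rho$ for some $\rho \in (0,1)$. The change of variables which gave \eqref{e:F}, with $\psi$ in place of $\phi_\eps$, shows that $\|\T_\Pi G^\flat\|_r^r$ is the right-hand side of \eqref{e:F} at $\eps = 1$. It remains to pass to the limit in that integral.

Let $\eps > 1 - \rho$. On $|x + e| \geq 2\rho$ the integrand is at most $C(1+|x|)^{r\beta} (\T|G|)^r$. This is locally integrable and $O(|x|^{-2d})$ at infinity, so dominated convergence applies. On $|x + e| < 2\rho$ the functions $\T(|\cdot + \,\eps e|^{-\beta}G)$ converge uniformly to a bounded limit, and $|x + \eps e|^{r\beta} \to |x + e|^{r\beta}$ in $L^1$ because $r\beta > -d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:none}]
Here $(r-2)\beta > 0$. Let $G \in L^{t_*}(\Sph)$ be nonzero and monotone about $e$, possibly constant. For $\eps \in (0,1)$ both $m_{-\eps}(\omega)$ and $\phi_{-\eps}(\omega) \cdot e$ are strictly increasing functions of $\omega \cdot e$. Hence $G_\eps$ is nonconstant and monotone about $e$. By Theorem \ref{t:sign} and \eqref{e:groupderivative}, $F_G$ is strictly increasing on $[0,1)$, and Lemma \ref{l:limit} gives
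\begin{equation} \label{e:strict}
\| \mathcal{S}^* G \|_r < \gamma \| \T_\Pi G^\flat \|_r \leq \mathbf{H} \, \|G\|_{t_*}\,.
\end{equation}
The choice $G = \mathbf{1}$ yields $\mathbf{R}_{q_*} < \mathbf{H}$.

For $q < q_*$, Lemmas \ref{l:standard}(2) and \ref{l:monotone} provide a monotone extremiser for \eqref{e:dual}. Applying \eqref{e:strict} and H\"older's inequality to it, we get $\mathbf{C}_q \leq |\Sph|^{1/q - 1/q_*} \mathbf{H}$. Letting $q \to q_*$ and using Lemma \ref{l:standard}(3), we obtain $\mathbf{C}_{q_*} \leq \mathbf{H}$, and Lemma \ref{l:limit} gives equality.

Now \eqref{e:strict} says that no monotone function is an extremiser for \eqref{e:dual} at $q = q_*$. By Lemmas \ref{l:monotone} and \ref{l:standard}(1), neither \eqref{e:dual} nor \eqref{e:trace} has any extremiser.
\end{proof}

\begin{remark}
For $s > 1$ the constant $\mathbf{H}$ is attained on the hyperplane \cite{DZ}, but we know of no closed form for it when $(r-2)\beta \neq 0$. Our results show that the explicit number $\mathbf{R}_{q_*}$ is an upper bound for $\mathbf{H}$ when $\frac{2d}{d+s} \leq p \leq 2$, and a strict lower bound for all other $p$.
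\end{remark}

\section{Symmetry breaking below the critical exponent} \label{section:threshold}

It remains to consider $q < q_*$ for $p$ outside the range of Theorem \ref{t:main}. With $Y(\omega) = \omega_1$ and $a_+ = \max(a,0)$, define
\begin{align*}
q_- & = \max\bigg( p \,, \; \frac{2(d-1)}{d - s + ((d-s)p' - 2d)_+} \bigg)\,, \\
q_+ & = 1 + \frac{p-1}{d} \, \frac{\int_{\R^d} (\T\mathbf{1})^{p'} \, \dd x}{\int_{\R^d} (\T\mathbf{1})^{p'-2} (\T Y)^2 \, \dd x}\,.
\end{align*}

\begin{theorem} \label{t:threshold}
Suppose $p < \frac{2d}{d+s}$ or $p > 2$. Then there exists $q_0 < q_*$, satisfying $q_- \leq q_0 \leq q_+$, with the following properties.
\begin{enumerate}
\item If $q \leq q_0$, then $\mathbf{C}_q = \mathbf{R}_q$. If $q < q_0$, the extremisers for \eqref{e:trace} are the nonzero multiples of $f_{\mathbf{1}}$.
\item If $q_0 < q < q_*$, then $\mathbf{C}_q > \mathbf{R}_q$. Extremisers for \eqref{e:trace} exist, and each of them is axially symmetric but not radial.
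\end{enumerate}
\end{theorem}

\begin{proof}
We start with the Schur test. H\"older's inequality gives
\[
|\T G|^r \leq (\T\mathbf{1})^{r-1} \, \T(|G|^r)\,.
\]
The integral $\int (\T\mathbf{1})(x)^{r-1} |x-\omega|^{-\lambda} \, \dd x$ does not depend on $\omega \in \Sph$, so it equals $\|\T\mathbf{1}\|_r^r/|\Sph|$. Integrating the last display therefore shows that $\mathbf{C}_p = \mathbf{R}_p$. By Lemma \ref{l:standard}(3) and Theorem \ref{t:none}, the set of $q$ with $\mathbf{C}_q = \mathbf{R}_q$ is an interval $(1,q_0]$, where $p \leq q_0 < q_*$.

If $q < q_0$ and $G \geq 0$ is an extremiser for \eqref{e:dual}, then
\[
\mathbf{R}_q \|G\|_{q'} = \|\mathcal{S}^*G\|_r \leq \mathbf{R}_{q_0} \|G\|_{q_0'} \leq \mathbf{R}_q \|G\|_{q'}\,.
\]
Equality in the last step, which is H\"older's inequality, forces $G$ to be constant. This proves (1).

If $q_0 < q < q_*$, extremisers for \eqref{e:dual} exist and are multiples of nonconstant monotone functions. By Lemma \ref{l:standard}(1), every extremiser $f$ for \eqref{e:trace} is axially symmetric. It is not radial, because $|\mathcal{R}f|^{q-2}\mathcal{R}f$ is an extremiser for \eqref{e:dual} and hence nonconstant. This proves (2).

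For the upper bound on $q_0$, we test \eqref{e:dual} at $q = q_0$ on $\mathbf{1} + \eps Y$. Since $|\T Y| \leq \T\mathbf{1}$, we may expand in $\eps$ under the integral sign. The first-order terms vanish, and the second-order terms give
\[
(r-1) \, \frac{\int (\T\mathbf{1})^{r-2} (\T Y)^2 \, \dd x}{\int (\T\mathbf{1})^r \, \dd x} \leq \frac{q_0' - 1}{d}\,,
\]
which is $q_0 \leq q_+$.

For the lower bound, take any $q \in (q_0,q_*)$ and an extremiser $G$ for \eqref{e:dual} which is monotone about $e$. In the notation of the proof of Theorem \ref{t:sign}, we have $\mathcal{J} = X - V$, where
\[
X = \lim_{R \to \infty} \int_{|x| < R} (x \cdot e) \, u^r \, \dd x\,, \qquad V = \int_{\R^d} u^{r-1} v \, \dd x\,.
\]
By \eqref{e:order} with $\nu = e$ we have $X > 0$. Stationarity under the variation $(1 + \eps \, \omega \cdot e)G$ gives
\[
\frac{V}{\|u\|_r^r} = \frac{1}{\|G\|_t^t} \int_{\Sph} G(\omega)^t \, \omega \cdot e \, \dd\sigma(\omega) > 0\,.
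\]
The derivation of \eqref{e:KW} did not use the value of $p$. Combining it with the last identity, \eqref{e:derivative} and \eqref{e:exponents}, we obtain
\begin{equation} \label{e:XV}
\Big( \frac{2n}{q} - \lambda \Big) V = \beta X\,.
\end{equation}
If $p > 2$ then $\beta < 0$, and so $2n/q < \lambda$.

If $p < \frac{2d}{d+s}$, then $\beta > 0$ and $r > 2$, and we claim that $X \leq rV$. By \eqref{e:wtau},
\begin{equation} \label{e:second}
\partial_\tau \big( (x \cdot e) u_\tau^r - r u_\tau^{r-1} v_\tau \big) = \tfrac12 \partial_e(u_\tau^r) + r(r-1) \, u_\tau^{r-2} |\partial_\tau u_\tau| \, v_\tau\,.
\end{equation}
Let $h$ equal $u_\tau^{r-2}|\partial_\tau u_\tau|$ on $|x| < R$ and zero elsewhere. Applying \eqref{e:order} to the kernels $k_\tau$ and $|\partial_\tau k_\tau|$, we see that $h(x) \geq h(x^e)$ for $x \cdot e > 0$. The convolution $k_\tau * h$ has the same property, by the computation in \eqref{e:reflect}. Therefore
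\[
\int_{\R^d} h \, v_\tau \, \dd x = \int_{\Sph} (k_\tau * h)(\omega) \, G(\omega) \, \omega \cdot e \, \dd\sigma(\omega) \geq 0\,.
\]
Integrating \eqref{e:second} over $|x| < R$ and $\tau \in (0,\infty)$, and using \eqref{e:boundary} as $R \to \infty$, we get $rV - X \geq 0$, as claimed. Now \eqref{e:XV} gives $2n/q \leq \lambda + r\beta$.

In both cases $q \geq 2n/(\lambda + (r\beta)_+)$. Letting $q$ decrease to $q_0$, and recalling that $q_0 \geq p$, we conclude that $q_0 \geq q_-$.
\end{proof}

The number $q_+$ is the exponent beyond which constants are unstable for \eqref{e:dual} under perturbation by a spherical harmonic of degree one. It is natural to ask whether $q_0 = q_+$. A positive answer, together with Theorem \ref{t:main}, would show for every $p$ that $f_{\mathbf{1}}$ is an extremiser exactly when $q \leq \min(q_*,q_+)$. We have not been able to prove or disprove this.

\end{document}
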